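\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{slogan}{Slogan}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cz}{\mathcal Z}
\newcommand{\tK}{\tilde K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Lin}{Lin}

\title{Local encodings of partitions in quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum system can be partitioned into subsystems that are not tensor factors. Vanrietvelde, Mestoudjian and Arrighi showed that such partitions can be represented on a tensor product up to nonlocal dephasings, and asked for an algebraic criterion telling when the dephasings can be removed. We classify partitions by a combinatorial skeleton and a family of phases, their holonomies. This answers the question: the dephasings can be removed exactly when some pure state meeting every sector is unentangled across every cut, or equivalently when a reordering identity holds. Our main theorem removes them far more generally. Every partition whose holonomies are roots of unity, with any number of parts, is represented exactly and locally once the parts share finite entangled ancillas. Such partitions are dense among all partitions. For partitions of a factor, the condition is also necessary among monomial encodings, and a transcendental holonomy rules out every finite-dimensional encoding. Finally, five or more parts that exchange charges freely are always bosonic or fermionic.
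\end{abstract}

\tableofcontents

\section{Introduction}

There are two ways of saying that an operation is local. One may say that it acts on certain factors of a tensor product, or that it belongs to an algebra commuting with the algebras of all other places. The first statement implies the second. Whether the second can be brought back to the first matters both for the foundations of the notion of subsystem \cite{zanardi} and for the simulation of one quantum system by another \cite{BK}.

Vanrietvelde, Mestoudjian and Arrighi \cite{VMA} have given this question a general setting. They define partitions of a finite-dimensional system into any number of parts, whose algebras may have non-trivial centres. Their main theorem represents each partition on a tensor product, with the individual parts acting locally. A conjunction of parts, however, acts locally only up to a dephasing, which may involve all the other parts. They call a partition \emph{fully representable} if these dephasings can be removed, show that fermionic modes are not, and leave open the algebraic characterisation of full representability. Subsequent work in this framework has addressed the dynamics of non-factor systems \cite{MW}; to our knowledge, the question has remained open.

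For fermions, there is a well-known remedy. Local operators can be kept local if one encodes the system in a subspace of entangled states \cite{BK,VC}, and this entanglement cannot be avoided \cite{guaita}. These constructions rest on the special algebra of Majorana operators. More general statistics have been studied through hopping operators, which are assumed to obey commutation relations but not to act on tensor factors \cite{LW,kobayashi,xue,XW}. In another direction, a tensor product realisation of two crossing cuts is essentially a protocol for non-local quantum computation. There, exact protocols are known for controlled phases of finite order \cite{YGC}, and have recently been ruled out for transcendental ones \cite{FGMS}. We know of no construction that handles all the cuts of a general partition at once.

This paper makes four contributions. First, we determine which dephasings can occur and when two families of them are equivalent. The invariants are phases that we call \emph{holonomies}. Second, we give two intrinsic characterisations of full representability. Third, and this is our main result, we prove that every partition whose holonomies are roots of unity has an exact representation \emph{with no dephasings}, provided the parts share entangled ancillas. We also show that some arithmetic condition of this kind is unavoidable. Fourth, we prove that with five or more parts exchanging charges freely, the only possible statistics are those of bosons and fermions.

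Section \ref{sec:prelim} recalls the framework, and Section \ref{sec:example} builds intuition on an example. Section \ref{sec:class} contains the classification and the characterisation of full representability, Section \ref{sec:main} the main theorem, and Section \ref{sec:free} the case of freely exchanged charges. We conclude in Section \ref{sec:conclusion}. All proofs are in the Appendix.

\section{Conceptual and mathematical preliminaries}\label{sec:prelim}

All algebras are finite-dimensional C*-algebras, and subalgebras are unital. We write $\cz(\ca)$ for the centre of $\ca$, and $\vee$ for the generated algebra. A \emph{block} of an algebra is the factor cut out by one of its minimal central projectors. We let the global algebra $\Omega$ act on the space $\ch$ that contains each of its irreducible representations once.

\subsection{Partitions}

\begin{definition}[Partitions \cite{VMA}]
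Two subalgebras $\ca_1,\ca_2$ form a \emph{bipartition} of an algebra $\ca$ if $\cz(\ca)\subseteq\cz(\ca_1)\vee\cz(\ca_2)$ and, for each minimal central projector $z$ of $\ca$, the algebras $z\ca_1$ and $z\ca_2$ are each other's commutants in $z\ca$.

A \emph{partition} of $\Omega$, labelled by a non-empty finite set $X$, is a family of subalgebras $(\ca_S)_{S\subseteq X}$ with $\ca_\emptyset=\mathbb C1$ and $\ca_X=\Omega$, such that $(\ca_S,\ca_T)$ is a bipartition of $\ca_{S\sqcup T}$ whenever $S$ and $T$ are disjoint.
\end{definition}

We write $\bar S=X\setminus S$. The blocks of the individual algebra $\ca_n$ are its \emph{sectors}. We label them by a set $K_n$, with projectors $\pi_n^{k_n}$, so that $\pi_n^{k_n}\ca_n\cong\Lin(\ch_n^{k_n})$ for certain spaces $\ch_n^{k_n}$. For a string of labels $x\in K_S:=\prod_{n\in S}K_n$, put
\[
\pi^x=\prod_{n\in S}\pi_n^{x_n},\qquad \ch_S^x=\bigotimes_{n\in S}\ch_n^{x_n},\qquad \tK=\{k\in K_X\mid\pi^k\neq0\}.
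\]
For $k\in\tK$, the projector $\pi^k$ lies in a single block of $\Omega$. We write $x\sim_Sx'$ if, for some $y\in K_{\bar S}$, both $(x,y)$ and $(x',y)$ are in $\tK$ and lie in the same block.

\subsection{Representations up to dephasings}

The \emph{well-localised} algebra $\tilde\ca_S$ acts on $\bigoplus_{k\in\tK}\ch_X^k$. It is spanned by the operators $f\otimes1$, with $f:\ch_S^x\to\ch_S^{x'}$ and $x\sim_Sx'$. We identify a function $\phi:\tK\to U(1)$ with the dephasing $\sum_k\phi(k)\pi^k$.

\begin{theorem}[Theorems 5.1 and 5.2 of Ref.~\cite{VMA}, and their proofs]\label{th:VMA}
Each $\sim_S$ is an equivalence relation on the strings with $\pi^x\neq0$, and $\sim_{\{n\}}$ is equality. If $x\sim_Sx'$ and $(x,y)\in\tK$, then $(x',y)$ is in $\tK$ and lies in the same block. Moreover, there are a unitary identification $\ch=\bigoplus_{k\in\tK}\ch_X^k$ and dephasings $\phi_S$ such that
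\begin{equation}\label{eq:normal}
\forall S\subseteq X,\qquad\ca_S=\phi_S\,\tilde\ca_S\,\phi_S^\dagger .
\end{equation}
\end{theorem}

A short proof is included in Appendix \ref{app:normal} for completeness. The partition is \emph{fully representable} if some isomorphism takes every $\ca_S$ to $\tilde\ca_S$.

We fix an orthonormal basis of each $\ch_n^{k_n}$, and write $\ket x\in\ch_S^x$ for the product of the first basis vectors.

\section{An example: four parts with a tunable exchange phase}\label{sec:example}

Take four parts, each with two one-dimensional sectors, `empty' and `occupied'. Let $\tK$ consist of the eight strings in $\{0,1\}^4$ with an even number of ones, and let $\Omega=\Lin(\mathbb C^{\tK})$. Define $\phi_{\{1,2\}}=\phi_{\{3,4\}}$ to be $e^{i\theta}$ on the string $1010$ and $1$ on the other strings, and let all other $\phi_S$ be $1$. By Theorem \ref{th:class} below, (\ref{eq:normal}) defines a partition for every $\theta$.

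Let $t_{ij}\in\ca_{\{i,j\}}$ move a particle from $j$ to an empty $i$. It is unique up to a scalar. Following the strings
\[
0110\to1010\to0011\to1001\qquad\text{and}\qquad0110\to1100\to0101\to1001,
\]
we find
\begin{equation}\label{eq:T}
t_{13}\,t_{41}\,t_{12}\ket{0110}=e^{i\theta}\;t_{12}\,t_{41}\,t_{13}\ket{0110}.
\end{equation}
This is the exchange process of Levin and Wen \cite{LW}, which yields $-1$ for fermions. The same operators appear on both sides, so the phase does not depend on their normalisation. Well-localised operators would give $1$.

Dephasings can therefore carry continuous invariants, and not only signs. The example also suggests how a tensor product might reproduce them. The two sides of (\ref{eq:T}) differ in the order of three operations, all of which involve part 1. That part could keep a record of the order, and the record could be prepared in a superposition that turns it into a phase. The difficulty is to do this reversibly, with finite memory, and for processes that no single part sees in full.

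\section{A classification of partitions}\label{sec:class}

\subsection{Skeletons and twists}

We begin with the case where $\Omega$ is a factor. The set $\tK$ then has the following structure.

\begin{definition}[Skeletons]
A \emph{skeleton} is a set $\tK\subseteq K_X$ in which every label occurs, no two strings differ in exactly one position, and the \emph{rectangle rule} holds across every cut $S|\bar S$:
\[
(x,y),\,(x',y),\,(x,y')\in\tK\quad\Longrightarrow\quad(x',y')\in\tK .
\]
\end{definition}

A \emph{move} with \emph{support} $S$ is a triple $m=(S,x,x')$ with $x\sim_Sx'$ and $x\neq x'$. Two moves are \emph{disjoint} if their supports are, and \emph{overlap} otherwise. A \emph{step} $(m,y)$ is a move together with a context $y$ such that $(x,y)\in\tK$; it goes from $(x,y)$ to $(x',y)$. Given dephasings $\phi_S$, a move has a \emph{hopping operator} $u_m=\phi_S(\ket{x'}\bra x\otimes1)\phi_S^\dagger$, and
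\[
u_m\ket{x,y}=\lambda(m;y)\ket{x',y},\qquad\lambda(m;y):=\frac{\phi_S(x',y)}{\phi_S(x,y)} .
\]

\begin{definition}[Twists]
A \emph{twist} is a family of dephasings $(\phi_S)$ whose hopping operators commute for disjoint moves. Explicitly, for disjoint $m=(S,x,x')$ and $m'=(T,y,y')$, and for $(x,y,z)\in\tK$,
\begin{equation}\label{eq:twist}
\lambda(m;y,z)\,\lambda(m';x',z)=\lambda(m';x,z)\,\lambda(m;y',z).
\end{equation}
It is \emph{trivial} if $\phi_S(x,y)=\gamma(x,y)f_S(x)g_S(y)$ for phase functions $\gamma,f_S,g_S$, with $\gamma$ independent of $S$.
\end{definition}

Twists form a group under pointwise multiplication. To tell them apart, we generalise (\ref{eq:T}).

\begin{definition}[Holonomies]
A \emph{balanced cycle} is an integer combination $t=\sum_st_s\,s$ of steps such that, at each string, the incoming and outgoing coefficients have the same sum and, for each move, the coefficients of its steps sum to zero. Its \emph{holonomy} is $\lambda(t)=\prod_s\lambda(s)^{t_s}$. The \emph{order} of a twist is the least $q\geq1$ such that $\lambda(t)^q=1$ for all balanced cycles, or $\infty$ if there is none.
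\end{definition}

Invariants of this kind are the basis of the lattice theory of statistics of Refs.~\cite{kobayashi,xue}, where configurations form a group. Here they are defined for any skeleton, and turn out to be complete invariants of partitions.

\begin{theorem}[Classification]\label{th:class}
\begin{enumerate}
\item[(a)] Every skeleton, choice of non-zero spaces $\ch_n^{k_n}$ and twist define a partition of a factor through (\ref{eq:normal}). Every partition of a factor arises in this way.
\item[(b)] Given the skeleton and the spaces, the following are equivalent for two twists: their partitions are related by a unitary fixing every $\pi_n^{k_n}$; they have the same holonomies; their ratio is trivial.
\end{enumerate}
\end{theorem}

We call such twists \emph{equivalent}. The non-factor case reduces to this one by adding a part that holds the global classical information.

\begin{proposition}\label{prop:plus}
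Let $\ca$ be a partition of any $\Omega$. Add a label $\infty$ and, for $S\subseteq X$, put $\ca^+_S=\ca_S$ and $\ca^+_{S\cup\{\infty\}}=\ca_{\bar S}'$, with commutants taken in $\Lin(\ch)$. Then $\ca^+$ is a partition of $\Lin(\ch)$, which is fully representable if and only if $\ca$ is.
\end{proposition}

When $\Omega$ is not a factor, the holonomies and order of $\ca$ will mean those of $\ca^+$.

\subsection{A characterisation of full representability}

We now look for criteria that make no reference to a representation. Call $\xi\in\ch$ \emph{unentangled} if, for every $S$ and every minimal central projector $z$ of $\ca_S$, the vector $z\xi$ is zero or induces a pure state on $\ca_S$ after normalisation. The only correlations between $S$ and the rest are then those carried by the centre.

Next, choose a maximal abelian subalgebra $\cd_n$ of each $\ca_n$, and let $\cd_S=\bigvee_{n\in S}\cd_n$. Call an operator \emph{elementary} if it lies in $p'\ca_Sp$ for some $S$ and some minimal projectors $p,p'$ of $\cd_S$. Any two choices of the $\cd_n$'s are related by unitaries of the individual parts, which preserve the partition.

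\begin{theorem}[Full representability]\label{th:criterion}
For a partition of any $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(a)] It is fully representable.
\item[(b)] All its holonomies are $1$.
\item[(c)] There is an unentangled vector $\xi$ with $\pi^k\xi\neq0$ for every $k\in\tK$.
\item[(d)] For all elementary $a_1,\dots,a_r$, every permutation $\sigma$ and every minimal projector $P$ of $\cd_X$,
\[
P\,a_1\cdots a_r\,P=P\,a_{\sigma(1)}\cdots a_{\sigma(r)}\,P\qquad\text{whenever both sides are non-zero.}
\]
\end{enumerate}
If $\Omega$ is not a factor, (d) is to be read in $\ca^+$.
\end{theorem}

This answers the question raised in the conclusion of Ref.~\cite{VMA}, with (d) a commutation condition of the kind envisaged there. Condition (c) gives the obstruction a physical meaning: a non-trivial holonomy forces every pure state that meets all sectors to be entangled across some cut.

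\section{A representation theorem without dephasings}\label{sec:main}

\subsection{Local encodings}

Theorem \ref{th:criterion} suggests that what the representation (\ref{eq:normal}) lacks is entanglement. We therefore allow $\ch$ to be placed in a tensor product as an arbitrary subspace.

\begin{definition}[Local encodings]
A \emph{local encoding} of a partition is an isometry $V:\ch\to\bigotimes_{n\in X}\cl_n$, with each $\cl_n$ finite-dimensional, such that for every $S$ and every $a\in\ca_S$ there is an operator $b$ on $\cl_S:=\bigotimes_{n\in S}\cl_n$ with
\begin{equation}\label{eq:enc}
(b\otimes1)V=Va,\qquad(b^\dagger\otimes1)V=Va^\dagger .
\end{equation}
\end{definition}

If $\Omega$ is a factor, every $V^\dagger(b\otimes1)V$ commutes with $\ca_{\bar S}$, by (\ref{eq:enc}) for $\bar S$. Hence
\[
\forall S\subseteq X,\qquad\ca_S=V^\dagger\big(\Lin(\cl_S)\otimes1\big)V .
\]
The encoding is thus a quantum code with complementary recovery \cite{harlow} across every cut, and it reproduces the whole partition exactly.

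We call an encoding of a partition of a factor \emph{monomial} if, for some presentation (\ref{eq:normal}) and some orthonormal bases of the $\cl_n$'s, each move $m=(S,x,x')$ has a unitary $U_m$ on $\cl_S$ that permutes the product basis up to phases and satisfies
\begin{equation}\label{eq:Um}
(U_m\otimes1)V\ket{x,y}=\lambda(m;y)\,V\ket{x',y}\qquad\text{for every context }y .
\end{equation}
Pauli operators are monomial, so this covers fermion encodings of the type given in Refs.~\cite{BK,VC}.

\subsection{The main theorem}

\begin{theorem}[Local encodings of partitions]\label{th:main}
A partition of a factor has a monomial local encoding if and only if its order is finite. More precisely:
\begin{enumerate}
\item[(a)] If the order is $q<\infty$, there is a monomial local encoding of the form
\[
V\xi=\xi\otimes\psi_k\qquad(k\in\tK,\ \xi\in\ch_X^k).
\]
The $\psi_k$'s are states of $q$-dimensional registers distributed among the parts, whose number depends only on the skeleton.
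\item[(b)] For any monomial local encoding, the order is at most $\prod_n\dim\cl_n$.
\end{enumerate}
\end{theorem}

For a given skeleton, the cost of monomial encodings therefore grows as $\log q$ qubits. No assumption is made on the number of parts, or on any group structure of the sectors.

\begin{corollary}\label{cor:dense}
Every partition of finite order, of any $\Omega$, has a local encoding. Moreover, for every partition $\ca$ and $\varepsilon>0$, there are unitaries $w_S$ with $\|w_S-1\|<\varepsilon$ such that $(w_S\ca_Sw_S^\dagger)_S$ is a partition of $\Omega$ of finite order.
\end{corollary}

\begin{slogan}
A dephasing of finite order can always be moved out of the operators and into a shared state.
\end{slogan}

Let us describe the construction. The phase accumulated along a sequence of moves can be expanded as a sum over its subsequences. Because disjoint moves commute, each term depends only on the relative order of \emph{overlapping} moves. We show that every such term is a combination of \emph{trees} of order relations. The number of occurrences of a tree can be updated reversibly by the parts performing the move at its root, since they share a part with each child of that root. The accumulated phase is then a function of these counters, and we write it into the amplitudes of $\psi_k$.

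The counters form a reversible asynchronous automaton in the sense of Zielonka \cite{zielonka}, and are discrete versions of tree-indexed iterated integrals \cite{gubinelli}. The reduction to trees uses the relations between Heaviside functions found by Varchenko and Gelfand \cite{VG}.

\subsection{Partitions with no local encoding}

One might hope that non-monomial encodings would cover all remaining partitions. They do not.

\begin{proposition}\label{prop:alg}
If a partition of a factor has a local encoding, all its holonomies are algebraic numbers.
\end{proposition}

This is the counterpart for partitions of the obstruction to exact non-local computation found by Folkertsma, Grinko, Muuss and Speelman \cite{FGMS}. Our proof follows their strategy of showing that an invariant takes finitely many values on a real algebraic set.

In the example of Section \ref{sec:example}, all holonomies are powers of $e^{i\theta}$. The partition is fully representable exactly when $e^{i\theta}=1$. It has a monomial encoding exactly when $\theta/2\pi$ is rational. For all but countably many $\theta$, including $\theta=1$, it has no local encoding at all. Unlike that of fermions, its nonlocality then survives the addition of any finite ancillas.

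\section{A rigid case: freely exchanged charges}\label{sec:free}

The example raises the question of why its continuous phases are not familiar from physics. We now give a natural situation in which they disappear. Say that a partition of a factor into $N$ parts has \emph{free charges} if the labels of any $N-1$ parts can be prescribed arbitrarily. The remaining label is then determined.

\begin{proposition}\label{prop:group}
If $N\geq4$ and the charges are free, all the $K_n$'s can be identified with one finite abelian group $G$, in such a way that $\tK=\{k\mid\sum_nk_n=0\}$.
\end{proposition}

Order the parts. A homomorphism $\nu:G\to\ZZ_2$ declares which charges are fermionic, and defines the signs of the corresponding graded tensor product:
\[
\phi^\nu_S(k)=\prod_{i\in S,\ j\notin S,\ j<i}(-1)^{\nu(k_i)\nu(k_j)} .
\]

\begin{theorem}[Bosons and fermions]\label{th:BF}
If $N\geq5$ and the charges are free, every twist is equivalent to $\phi^\nu$ for exactly one $\nu$. In particular, the partition has order at most $2$, and so has a local encoding.
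\end{theorem}

Section \ref{sec:example} shows that five cannot be replaced with four. By Proposition \ref{prop:plus}, the fermionic partition of Ref.~\cite{VMA} on four or more modes is, up to equivalence, the only non-fully representable one with its sector structure. On three modes, it belongs to a continuum.

The conclusion echoes the Doplicher--Roberts theorem \cite{DR} and the statistics of particles on well-connected graphs \cite{HKRS}. The closest result is Xue's classification of abelian excitations \cite{xue}, which gives the same answer for point particles in three dimensions. Its locality axiom also requires nested commutators to vanish when their supports have no common point. Theorem \ref{th:BF} needs only the commutation of disjoint moves, and derives the group $G$ as well.

\section{Conclusion}\label{sec:conclusion}

We have classified partitions by their skeleton, dimensions and holonomies, and characterised full representability in intrinsic terms. We then showed that the dephasings in the representation theorem of Ref.~\cite{VMA} can be traded for shared entanglement whenever the holonomies are roots of unity, and that for partitions of a factor this fails if one of them is transcendental.

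One case is left undecided: that of algebraic holonomies of infinite order. By Theorem \ref{th:main}, an encoding of such a partition of a factor would have to be non-monomial. It would also be useful to reduce the number of registers, which in our construction grows very quickly with the skeleton. Finally, the construction uses little beyond the commutation of disjoint moves, so it may help to compare the weak and strong notions of locality of Ref.~\cite{XW}.

\appendix

\section{Proofs for Sections \ref{sec:prelim} and \ref{sec:class}}

We use the standard form of two mutual commutants in a factor: they are $\bigoplus_j\Lin(\ch_j)\otimes1$ and $\bigoplus_j1\otimes\Lin(\ch'_j)$.

\subsection{Proof of Theorem \ref{th:VMA}}\label{app:normal}

Choose matrix units $e^{k_n}_{ab}$ in each sector of each $\ca_n$, and let $\cd_n$ be spanned by the diagonal ones. Then $\cd_S$ is maximal abelian in $\ca_S$, by induction. Indeed, $\cd_S\vee\cd_T$ contains the centre of $\ca_{S\sqcup T}$, and is maximal abelian in each of its blocks by the standard form.

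Hence $p_x:=\prod_{n\in S}e^{x_n}_{11}$ is a minimal projector of $\ca_S$ whenever $\pi^x\neq0$. For $k\in\tK$, choose a unit vector $\ket k$ in the line $p_k\ch$. The vectors $\prod_ne^{k_n}_{a_n1}\ket k$ form an orthonormal basis. They identify $\ch$ with $\bigoplus_k\ch_X^k$, with each $\ca_n$ acting on its own factor.

The condition $p_{x'}\ca_Sp_x\neq0$ defines an equivalence relation, which is equality when $|S|=1$. When it holds, this space is spanned by a partial isometry from $p_x$ to $p_{x'}$. As that operator commutes with $\ca_{\bar S}$, it maps $\ket{x,y}$ to a phase times $\ket{x',y}$ for \emph{every} $y$ with $(x,y)\in\tK$. So $(x',y)$ is in $\tK$, in the same block.

Conversely, suppose $(x,y)$ and $(x',y)$ lie in the block $z\Omega$. Then $zp_y$ is minimal in $z\ca_{\bar S}$, so $zp_y\Omega p_y=zp_y\ca_S$ by the standard form. Thus $p_{x'}\ca_Sp_x\neq0$, and our relation is $\sim_S$.

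Choose a base point $x_0$ in each class, and partial isometries $v_x\in p_x\ca_Sp_{x_0}$ with $v_{x_0}=p_{x_0}$. Define $\phi_S$ by $v_x\ket{x_0,y}=\phi_S(x,y)\ket{x,y}$. The algebra $\ca_S$ is generated by the $v_x$'s and the $\ca_n$'s with $n\in S$. Since $\phi_S$ commutes with every $\ca_n$, this gives (\ref{eq:normal}). \qed

\subsection{Proof of Theorem \ref{th:class}}

(a) A partition of a factor gives a skeleton and a twist by Theorem \ref{th:VMA}, since disjoint parts commute.

Conversely, take a skeleton and a twist, and define $\ca_S$ by (\ref{eq:normal}). The rectangle rule makes $\tK$ a disjoint union of products $E\times F$, where $E$ is a class of $\sim_S$ and $F$ a class of $\sim_{\bar S}$, each class occurring once. So $\tilde\ca_S'=\tilde\ca_{\bar S}$. The algebra $\ca_S$ is generated by its hopping operators and by the $\ca_n=\tilde\ca_n$ with $n\in S$. Therefore disjoint sets have commuting algebras. By dimension $\ca_{\bar S}=\ca_S'$, and so $S\subseteq T$ implies $\ca_S\subseteq\ca_T$. The conditions on $\ca_\emptyset$ and $\ca_X$ are immediate.

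Let $S,T$ be disjoint, and let $Q$ be a class of $\sim_{S\sqcup T}$. By the rectangle rule, $Q$ is a union of products $E\times F$ of a class of $\sim_S$ and a class of $\sim_T$. Minimal central projectors correspond to classes, so $\cz(\ca_{S\sqcup T})\subseteq\cz(\ca_S)\vee\cz(\ca_T)$.

If $(x,y),(x,y')\in Q$, then $y\sim_Ty'$, and symmetrically. So within $Q$, each of $E$ and $F$ determines the other. Consequently, the compressions of $\ca_S$ and $\ca_T$ to the block $Q$ have the same minimal central projectors. On the one labelled $E\times F$, they are commuting matrix algebras of sizes $d_E=\sum_{x\in E}\dim\ch_S^x$ and $d_F=\sum_{y\in F}\dim\ch_T^y$, inside one of size $d_Ed_F$. They are therefore each other's commutants.

(b) Let a unitary $W$ take the partition of $\phi$ to that of $\phi'$ and fix the $\pi_n^{k_n}$'s. It acts on each $\ca_n$ as an inner automorphism. After multiplying it by unitaries of the individual parts, which preserve the partition, we may assume that it commutes with every $\ca_n$. It is then a dephasing $\gamma$. Since $\gamma u_m\gamma^\dagger$ and $u'_m$ span the same one-dimensional space, there are phases $\beta(m)$ with
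\begin{equation}\label{eq:gauge}
\frac{\lambda'(m;y)}{\lambda(m;y)}=\beta(m)\,\frac{\gamma(x',y)}{\gamma(x,y)} .
\end{equation}
The right-hand side cancels on balanced cycles, so the holonomies agree.

Suppose next that the holonomies agree. Balanced cycles are the kernel of the homomorphism $\ZZ^{\rm steps}\to\ZZ^{\tK}\oplus\ZZ^{\rm moves}$ that sends a step to its boundary and its move. The character $\lambda'/\lambda$ thus factors through the image. It extends to the whole target because $U(1)$ is divisible, which gives (\ref{eq:gauge}) for some $\gamma$ and $\beta$. Then $\rho=\phi'_S/(\gamma\phi_S)$ is such that $\rho(x',y)/\rho(x,y)$ does not depend on $y$. So $\rho(x,y)=f_S(x)g_S(y)$, and $\phi'/\phi$ is trivial.

Finally, if $\phi'/\phi$ is trivial, then $\gamma$ relates the two partitions, because $f_S\in\tilde\ca_S$ and $g_S\in\tilde\ca_S'$. \qed

\subsection{Proof of Proposition \ref{prop:plus}}

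Let the labels of $\infty$ be the blocks of $\Omega$, with one-dimensional spaces, and append to each $k\in\tK$ the label of its block. By Theorem \ref{th:VMA} this gives a skeleton: the rectangle rule is symmetric in the two sides of a cut, so it is enough to check it for $\infty\notin S$. For $S\subseteq X$, the algebra $\tilde\ca_S$ is unchanged.

Give the complement of $S$ in $X\cup\{\infty\}$ the dephasing $\phi_S$. Its algebra is then $\ca_S'$, so we obtain $\ca^+$. Disjoint sets have commuting algebras, because $\ca_S$ commutes with $\ca_T'$ when $S\subseteq T$. Theorem \ref{th:class} shows that $\ca^+$ is a partition.

An isomorphism $\Omega\to\tilde\ca_X$ is implemented by a unitary, since both act without multiplicity. Unitaries preserve commutants, so a full representation of $\ca$ extends to $\ca^+$. The converse follows by restriction. \qed

\subsection{Proof of Theorem \ref{th:criterion}}

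We may assume that $\Omega$ is a factor. Indeed, (c) is the same for $\ca$ and $\ca^+$: for a pair of mutual commutants, it says on either side that each $z\xi$ is a product vector in the standard form.

(b)$\Rightarrow$(a) follows from Theorem \ref{th:class}.

(a)$\Rightarrow$(c), (d). Both conditions are invariant under isomorphism, so take $\ca_S=\tilde\ca_S$. The vector $\sum_k\ket k$ is a product vector on each rectangle $E\times F$, which gives (c). With the $\cd_n$'s diagonal, each $a_i$ is a scalar $\alpha_i$ times an operator sending basis vectors to basis vectors or to zero. Each side of (d) is then $0$ or $P\prod_i\alpha_i$.

(c)$\Rightarrow$(b). For $S=\{n\}$, the condition says that $\pi_n^{k_n}\xi$ has a tensor factor $v_n^{k_n}\in\ch_n^{k_n}$. So each $\pi^k\xi$ is a multiple of $\bigotimes_nv_n^{k_n}$. Applying unitaries of the individual parts, we may write $\xi=\sum_kh(k)\ket k$, with $h$ nowhere zero. For general $S$, the condition says that $h/\phi_S$ is a function of $x$ times a function of $y$ on each rectangle. Taking phases shows that $\phi$ is trivial, with $\gamma=h/|h|$.

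(d)$\Rightarrow$(b). Let $t$ be a balanced cycle, and $t_0$ the sum of all steps. Every step has a reverse, and moves with support $X$ connect any two strings. So for large $M$, both $Mt_0+t$ and $Mt_0$ are connected directed multigraphs on $\tK$ with equal in- and out-degrees. Take an Euler circuit of each, from the same string $k$. They use each move equally often, since $t$ is balanced. The two corresponding products of hopping operators are therefore reorderings of each other. They multiply $\ket k$ by $\lambda(t_0)^M\lambda(t)$ and by $\lambda(t_0)^M$. Hopping operators are elementary, so (d) gives $\lambda(t)=1$. \qed

\section{Proofs for Section \ref{sec:main}}

\subsection{A lemma on forests}

A \emph{rooted forest} on a set $B$ of moves is a forest with vertex set $B$ and one root per component, in which adjacent moves overlap. For such a forest $\tau$ and a linear order on $B$, let $\chi_\tau$ be $1$ if every child precedes its parent, and $0$ otherwise.

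\begin{lemma}\label{lem:forest}
Let $\kappa$ be a $\ZZ_q$-valued function of the linear orders on $B$ that is invariant under swapping consecutive disjoint moves. Then $\kappa$ is a linear combination of the $\chi_\tau$'s.
\end{lemma}

\begin{proof}
Suppose two orders agree on all overlapping pairs. The first move of one is preceded in the other only by moves disjoint from it, and can be swapped to the front. By induction, the orders are related by allowed swaps.

So $\kappa$ is a polynomial in the indicators $h_{ab}$ of `$a$ precedes $b$', for overlapping $a\neq b$. It suffices to treat a monomial $\prod_{ab\in E}h_{ab}$, where $E$ is a set of oriented edges, and we use induction on $|E|$. Since $h_{ab}=1-h_{ba}$, reversing an edge only changes the sign of the monomial, up to a monomial with fewer edges. If $E$ contains a cycle, orient that cycle cyclically: the monomial vanishes. Otherwise, choose roots and orient all edges towards them: the monomial is a $\chi_\tau$.
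\end{proof}

\subsection{Proof of Theorem \ref{th:main}(a)}

The twist $\phi^q$ has trivial holonomies, so it is trivial. Choosing $q$-th roots of its functions $\gamma,f_S,g_S$ and dividing $\phi$ by them, we may assume that $\phi^q=1$. Write $\zeta=e^{2\pi i/q}$ and $\lambda(m;y)=\zeta^{\ell(m;y)}$, with $\ell(m;y)\in\ZZ_q$.

\paragraph{Expanding the phase.}
For $m=(S,x,x')$, define $\ell_m:K_X\to\ZZ_q$ by $\ell_m(k)=\ell(m;k_{\bar S})$ if $(x,k_{\bar S})\in\tK$, and $\ell_m(k)=0$ otherwise. For any $f:K_X\to\ZZ_q$, put
\[
(\delta_mf)(k)=f(x',k_{\bar S})-f(x,k_{\bar S}).
\]
If $m$ and $m'=(T,y,y')$ are disjoint, then
\begin{equation}\label{eq:delta}
\delta_m\delta_{m'}=\delta_{m'}\delta_m,\qquad\delta_m\ell_{m'}=\delta_{m'}\ell_m .
\end{equation}
The first identity is immediate. For the second, fix the labels $z$ outside $S\sqcup T$. By the rectangle rule, the four strings in $\{x,x'\}\times\{y,y'\}\times\{z\}$ are either all in $\tK$ or all outside it. In the first case the identity is (\ref{eq:twist}), and in the second both sides vanish.

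Fix $k^0\in\tK$. For a non-empty word of moves, define
\[
\kappa(m_1\cdots m_s)=(\delta_{m_1}\cdots\delta_{m_{s-1}}\ell_{m_s})(k^0).
\]
By (\ref{eq:delta}), $\kappa$ is invariant under swapping consecutive disjoint moves. It also vanishes on words with a repeated move $m$. Indeed, $\ell_m$ and every $\delta_mf$ are independent of $k_S$; this independence is preserved by all the $\delta$'s; and $\delta_m$ annihilates functions independent of $k_S$.

A \emph{walk} is a word $w=m_1\cdots m_r$ whose moves can be applied in turn from $k^0$, visiting $k^1,\dots,k^r$. Along a walk, $f(k^j)=((1+\delta_{m_j})f)(k^{j-1})$ for every $f$. The accumulated exponent is therefore
\begin{align}
\Lambda(w):=\sum_j\ell_{m_j}(k^{j-1})&=\sum_j\big((1+\delta_{m_1})\cdots(1+\delta_{m_{j-1}})\ell_{m_j}\big)(k^0)\notag\\
&=\sum_{s\geq1}\ \sum_{i_1<\dots<i_s}\kappa(m_{i_1}\cdots m_{i_s}).\label{eq:expand}
\end{align}

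\paragraph{Counters.}
Let $\mathcal T$ be the set of rooted trees whose vertices are distinct moves, with adjacent moves overlapping. It is finite and depends only on the skeleton. For $t\in\mathcal T$ and a word $w$, consider the ways of choosing an occurrence in $w$ of each vertex of $t$, with every child before its parent. Let $c_t(w)\in\ZZ_q$ be their number.

A non-zero term of (\ref{eq:expand}) is given by a set $B$ of moves and one occurrence of each. Apply Lemma \ref{lem:forest} to $\kappa$ on each $B$. The components of a forest involve different moves, so their occurrences are chosen independently. We obtain coefficients $a_\tau$, independent of $w$, such that for every walk
\begin{equation}\label{eq:F}
\Lambda(w)=F(c(w)),\qquad F(c):=\sum_\tau a_\tau\prod_{t\text{ a component of }\tau}c_t .
\end{equation}

Appending a move $m$ changes the counters by $c(wm)=T_mc(w)$, where
\begin{equation}\label{eq:update}
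(T_mc)_t=\begin{cases}c_t+\prod_{t'}c_{t'}&\text{if $m$ is the root of $t$,}\\ c_t&\text{otherwise.}\end{cases}
\end{equation}
Here $t'$ runs over the subtrees rooted at the children of $m$, and an empty product is $1$. No such $t'$ has root $m$, so $T_m$ leaves unchanged the counters that it multiplies. It is therefore a permutation of $\ZZ_q^{\mathcal T}$.

\paragraph{Distributing the counters.}
Give part $n$ one $q$-dimensional register for each tree whose root has $n$ in its support. For $c\in\ZZ_q^{\mathcal T}$, let $\ket c$ be the product basis state in which all the registers for $t$ hold $c_t$.

Let $m$ have support $S$, and let $t$ have root $m$. All the registers for $t$ are held in $S$. The root of each subtree $t'$ overlaps $m$, so some part in $S$ also holds a register for $t'$; fix one. Using these registers as controls, perform the addition (\ref{eq:update}) on every register for $t$, for all such $t$. This defines a permutation $\hat T_m$ of the basis states of the registers held in $S$, with $\hat T_m\ket c=\ket{T_mc}$.

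\paragraph{The code states.}
Let $O_k$ be the set of values $c(w)$ for walks $w$ ending at $k$. It is non-empty, since moves with support $X$ connect all strings. For a step $(m,y)$ from $k$ to $k'$, the map $T_m$ sends $O_k$ injectively into $O_{k'}$. The reverse step gives an injection the other way, so $T_m:O_k\to O_{k'}$ is a bijection. By (\ref{eq:F}), $F(T_mc)=F(c)+\ell(m;y)$ for $c\in O_k$. Hence the unit vectors
\[
\psi_k=|O_k|^{-1/2}\sum_{c\in O_k}\zeta^{-F(c)}\ket c
\qquad\text{satisfy}\qquad
\hat T_m\psi_k=\lambda(m;y)\,\psi_{k'} .
\]

Let $\cl_n$ be $\bigoplus_{k_n}\ch_n^{k_n}$ tensored with the registers of part $n$, and put $V\xi=\xi\otimes\psi_k$ on $\ch_X^k$. This is an isometry. The algebra $\ca_S$ is spanned by the operators $a=\phi_S(f\otimes1)\phi_S^\dagger$, with $f:\ch_S^x\to\ch_S^{x'}$ and $x\sim_Sx'$. If $x=x'$, then $b=f\otimes1$ satisfies (\ref{eq:enc}). Otherwise, let $m=(S,x,x')$ and $b=f\otimes\hat T_m$. For $\xi\in\ch_X^{(x,y)}$,
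\[
(b\otimes1)V\xi=(f\otimes1)\xi\otimes\lambda(m;y)\psi_{(x',y)}=Va\xi ,
\]
and both sides vanish on the other sectors. The adjoint equation follows in the same way from $\hat T_m^\dagger\psi_{(x',y)}=\overline{\lambda(m;y)}\,\psi_{(x,y)}$.

Finally, (\ref{eq:Um}) holds with $U_m$ the tensor product of $\hat T_m$ and the transposition of $\ket x$ and $\ket{x'}$. So the encoding is monomial. \qed

\subsection{Proof of Theorem \ref{th:main}(b)}

Let $O_k$ now be the set of product basis vectors $c$ on which $V\ket k$ has a non-zero amplitude, and $\Pi_k$ the product of these amplitudes. Write $(U_m\otimes1)\ket c=\eta_m(c_S)\ket{\sigma_mc}$, where $\sigma_m$ changes only $c_S$.

By (\ref{eq:Um}), $\sigma_m$ is a bijection from $O_{(x,y)}$ to $O_{(x',y)}$. All the $O_k$'s therefore have the same size $d\leq\prod_n\dim\cl_n$. Multiplying the non-zero components of (\ref{eq:Um}) gives
\[
\lambda(m;y)^d=\frac{\Pi_{(x,y)}}{\Pi_{(x',y)}}\prod_{c\in O_{(x,y)}}\eta_m(c_S).
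\]
The last product does not depend on $y$. Indeed, for another context $y'$, the move $(\bar S,y,y')$ gives a bijection $O_{(x,y)}\to O_{(x,y')}$ that preserves $c_S$. The right-hand side thus cancels on every balanced cycle $t$, and $\lambda(t)^d=1$. \qed

\subsection{Proof of Corollary \ref{cor:dense}}

If $\Omega$ is not a factor, encode $\ca^+$ and hand the space $\cl_\infty$ to any one of the parts. This gives a local encoding of $\ca$.

The twists on a skeleton form a closed subgroup of a torus, by (\ref{eq:twist}). Such a group is the product of a torus and a finite group, so its torsion elements are dense. Choose a torsion twist $\phi'$ close to $\phi$ and put $w_S=\phi'_S\phi_S^\dagger$. In the non-factor case, do this for $\ca^+$; the algebra $\Omega=(\ca^+_\infty)'$ is unaffected. \qed

\subsection{Proof of Proposition \ref{prop:alg}}

Any local encoding has unitaries $U_m$ satisfying (\ref{eq:Um}), though they need not be monomial. To see this, let $b$ implement $u_m$. Then $b^\dagger b\otimes1$ fixes every $V\ket{x,y}$. So $b$ is isometric on the span of the supports of these vectors in $\cl_S$, and this restriction extends to a unitary.

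Fix the spaces $\cl_n$. Let $Z$ be the set of all families of unit vectors $\psi_k\in\cl_X$, unitaries $U_m$ on the support of $m$, and phases $\mu(m;y)$, such that
\[
(U_m\otimes1)\psi_{(x,y)}=\mu(m;y)\,\psi_{(x',y)}\qquad\text{for every step.}
\]
This is a real algebraic set defined over $\mathbb Q$, and it contains a point with $\mu=\lambda$. Differentiate the equation along a path in $Z$, and take the inner product with its undifferentiated sides. For a step from $k$ to $k'$, we get
\[
\frac{\dot\mu(m;y)}{\mu(m;y)}=\langle\psi_k,(U_m^\dagger\dot U_m\otimes1)\psi_k\rangle+\langle\psi_k,\dot\psi_k\rangle-\langle\psi_{k'},\dot\psi_{k'}\rangle .
\]
The first term does not depend on $y$, because $\psi_{(x,y)}$ and $\psi_{(x,y')}$ are related by a unitary on $\cl_{\bar S}$. Hence $\mu(t)$ has zero derivative for every balanced cycle $t$.

A real algebraic set has finitely many connected components, each connected by continuous, piecewise differentiable paths \cite{BCR}. So $\mu(t)$ takes finitely many values on $Z$. By the Tarski--Seidenberg theorem \cite{BCR}, this finite set is semi-algebraic over $\mathbb Q$. Its elements, including $\lambda(t)$, are therefore algebraic. \qed

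\section{Proofs for Section \ref{sec:free}}

\subsection{Proof of Proposition \ref{prop:group}}

Fix a string in $\tK$ and call all its labels $0$. Let $G=K_1$, and let $\Phi(k_2,\dots,k_N)\in G$ be the unique label completing its arguments to a string in $\tK$. Varying one argument, with the others at $0$, gives a bijection $K_n\to G$, which we use as an identification.

For distinct $i,j\neq1$, we then have $(a,0)\sim_{\{i,j\}}(0,a)$. By the rectangle rule, any argument of $\Phi$ can be swapped with a $0$ without changing its value. As there are at least three arguments, $a+b:=\Phi(a,b,0,\dots,0)$ is independent of the positions and order of $a$ and $b$. It follows that $(a,b)\sim_{\{i,j\}}(a+b,0)$. So $\Phi$ is the sum of its arguments in any bracketing. The operation $+$ is thus commutative and associative, has unit $0$, and is cancellative by the skeleton axioms. Hence $G$ is an abelian group. Negating the labels of part 1 gives the claim. \qed

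\subsection{Proof of Theorem \ref{th:BF}}

The statement concerns only twists, so we take all sectors to be one-dimensional. Then $\cd_S$ consists of the functions of $k_S$, and is the set of diagonal elements of $\ca_S$. Since $N\geq5$, any four labels vary independently. In particular, $\cd_S\cap\cd_T=\cd_{S\cap T}$ whenever $|S\cup T|\leq4$. We write $[a,b]=aba^{-1}b^{-1}$.

For $g\in G$ and $i\neq j$, the algebra $\ca_{\{i,j\}}$ contains a unitary $u^g_{ij}$ that, up to phases, adds $g$ to $k_i$ and subtracts it from $k_j$. We choose $u^g_{ji}=(u^g_{ij})^{-1}$ and $u^g_{ii}=1$.

\paragraph{Step 1: making transport path-independent.}
Fix $g$. For a string $z$ of total charge $-g$, let $z+g_i$ be obtained by adding $g$ at $i$. Write $u^g_{ij}\ket{z+g_j}=\mu_{ij}(z)\ket{z+g_i}$. The phase $t_{ijl}=\mu_{ij}\mu_{jl}\mu_{li}$ is an eigenvalue of $u^g_{ij}u^g_{jl}u^g_{li}\in\cd_{\{i,j,l\}}$, so it depends only on $z_i,z_j,z_l$. By construction,
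\begin{equation}\label{eq:tetra}
t_{ijl}=t_{wij}\,t_{wjl}\,t_{wli}
\end{equation}
for any part $w$, as an identity in at most four independent labels.

A phase function $f$ of labels factors uniquely as $\prod_Wf^W$, where $f^W$ depends only on $z_W$ and equals $1$ whenever one of these labels is $0$. Thus (\ref{eq:tetra}) holds for each component. For each $W$ with $|W|\leq3$, choose $w\notin W$ and put $b^W_{ij}=t^W_{wij}$. This is $1$ unless $W\subseteq\{i,j\}$. So $b_{ij}=\prod_Wb^W_{ij}$ depends only on $z_i,z_j$, and $t_{ijl}=b_{ij}b_{jl}b_{li}$. Dividing $\mu_{ij}$ by $b_{ij}$, we achieve
\begin{equation}\label{eq:flat}
u^g_{ij}u^g_{jl}=u^g_{il}.
\end{equation}

\paragraph{Step 2: commutators live on one part.}
Let $i,j,l,r$ be distinct. Since $u^g_{ij}=u^g_{ir}u^g_{rj}$, and $u^g_{rj}$ commutes with $u^h_{il}$, the diagonal operator
\[
C_i(g,h):=[u^g_{ij},u^h_{il}]
\]
is unchanged when $j$ is replaced with $r$. The same holds for $l$. So it is independent of $j$ and $l$, and lies in $\cd_{\{i,j,l\}}\cap\cd_{\{i,r,l\}}\cap\cd_{\{i,j,r\}}=\cd_i$. Exchanging $j$ and $l$ gives $C_i(h,g)=C_i(g,h)^{-1}$.

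With $a=u^g_{ij}$ and $b=u^g_{jl}$, (\ref{eq:flat}) yields
\[
C_i(g,g)=[a,ab]=a^2[a^{-1},b]^{-1}a^{-2}=a^2\,C_j(g,g)^{-1}a^{-2}\in\cd_j .
\]
Therefore $C_i(g,g)$ is a scalar $\epsilon(g)=\pm1$, independent of $i$.

\paragraph{Step 3: removing the other commutators.}
Write $G$ as a direct sum of cyclic groups, with generators $g_s$ of orders $n_s\geq2$. Let $\tau_s$ be translation of $k_i$ by $g_s$, acting on $\cd_i$, and put $C_{st}=C_i(g_s,g_t)$. Reversing the product $u^{g_s}_{ij}u^{g_t}_{il}u^{g_v}_{ir}$ in the two possible ways gives
\[
\frac{\tau_sC_{tv}}{C_{tv}}\,\frac{C_{sv}}{\tau_tC_{sv}}\,\frac{\tau_vC_{st}}{C_{st}}=1 .
\]
So the $C_{st}$ with $s\neq t$ form a $U(1)$-valued 2-cocycle on the cubical torus with vertex set $G$.

The operator $P=(u^{g_s}_{ij})^{n_s}$ is diagonal, and
\[
\prod_{p=0}^{n_s-1}\tau_s^pC_{st}=[P,u^{g_t}_{il}]=\frac{P}{\tau_tP}.
\]
The product of the $n_t$ translates of this expression by $\tau_t$ is $1$. For $s=t$, this says that $\epsilon(g_s)^{n_s^2}=1$, so $\epsilon(g_s)=1$ when $n_s$ is odd. For $s\neq t$, it says that the cocycle is trivial on each coordinate 2-torus. These tori generate the second homology, so the cocycle is a coboundary.

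Now replace $u^{g_s}_{ij}$ with $\beta_i^s\,u^{g_s}_{ij}\,(\beta_j^s)^{-1}$, for unitaries $\beta_i^s\in\cd_i$. This preserves (\ref{eq:flat}) and multiplies $C_{st}$ by the arbitrary coboundary $(\tau_s\beta_i^t/\beta_i^t)(\beta_i^s/\tau_t\beta_i^s)$. We may therefore assume that $C_i(g_s,g_t)=1$ for all $i$ and all $s\neq t$.

\paragraph{Step 4: the bosonic case.}
Suppose that every $\epsilon(g_s)$ is $1$. Then all the $u^{g_s}_{ij}$ commute: for disjoint pairs by locality, for pairs sharing one part by Step 3, and for equal pairs by (\ref{eq:flat}). They act transitively on $\tK$, so a common eigenvector has components of constant modulus. Rephase the basis so that this vector is constant. Each $u^{g_s}_{ij}$ is then a scalar times a permutation matrix. Together with $\cd_S$, those with $i,j\in S$ generate $\ca_S$. Hence $\ca_S=\tilde\ca_S$, and the twist is trivial.

\paragraph{Step 5: the general case.}
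For $\phi^\nu$, the ratio of the two sides of (\ref{eq:twist}) is $(-1)^{\nu(\sum_i(x'_i-x_i))\,\nu(\sum_j(y'_j-y_j))}=1$, so $\phi^\nu$ is a twist. On $\mathbb C^{G^N}$, let $a_i^g$ be the shift of $k_i$ by $g$, multiplied by $\prod_{l<i}(-1)^{\nu(g)\nu(k_l)}$. For $i\neq j$, we have $a_i^ga_j^g=(-1)^{\nu(g)}a_j^ga_i^g$. The operators $u^g_{ij}=a_i^g(a_j^g)^{-1}$ belong to the algebras defined by $\phi^\nu$, satisfy (\ref{eq:flat}), and have $\epsilon(g)=(-1)^{\nu(g)}$.

Given any twist $\phi$, Step 3 lets us choose a homomorphism $\nu$ with $(-1)^{\nu(g_s)}=\epsilon(g_s)$ for all $s$. Multiplying twists corresponds to multiplying the matrices $u^g_{ij}$ entry by entry, which preserves (\ref{eq:flat}) and multiplies the signs $\epsilon$. So $\phi\phi^\nu$ is trivial by Step 4. Since $(\phi^\nu)^2=1$, the twist $\phi$ is equivalent to $\phi^\nu$.

Finally, for $\phi^\nu$ and distinct $i,j,l,r$,
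\[
u^g_{il}u^g_{ri}u^g_{ij}=(-1)^{\nu(g)}\,u^g_{ij}u^g_{ri}u^g_{il}.
\]
For $g\neq0$, the two sides perform the same three moves on any given string. So $(-1)^{\nu(g)}$ is the holonomy of a balanced cycle that does not depend on $\nu$, and $\nu$ is unique. \qed

\end{document}
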